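\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hy}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\Mink}{\mathrm{Mink}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tM}{\tilde M}
\newcommand{\tS}{\tilde S}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Conformally flat spacetimes and bending]{A BENDING CLASSIFICATION FOR GLOBALLY HYPERBOLIC CONFORMALLY FLAT SPACETIMES OF DIMENSION 2+1}
\author{Claude}
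\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Mess and K. Scannell described the spatially compact globally hyperbolic maximal (abbrev. CGHM) spacetimes of constant curvature in dimension $2+1$ by hyperbolic metrics and measured laminations. We take up the same problem for conformally flat spacetimes with Cauchy surfaces of genus at least two. We prove that the spacelike support planes of the future causal boundary always form a closed surface, and that this surface determines the spacetime. Call the spacetime \emph{critical} if a complete photon of its future boundary ends at a crease. Our main result classifies the non-critical spacetimes: they are exactly those obtained by bending a hyperbolic surface along a geodesic lamination, by a positive and dominated transverse cocycle with values in $\widetilde{PSL}(2,\R)$, and these data are essentially unique. The bendings of constant curvature correspond to three one-parameter subgroups. Lastly, we show that a critical spacetime never has an Anosov holonomy group. The classification therefore applies to all spacetimes with Anosov holonomy, in particular to those constructed by R. Smaï from surface groups in $O_0(2,3)$.
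\end{abstract}

\maketitle

\section{\textbf{Introduction}}

We fix a closed oriented surface $S$ of genus $k\geq 2$ and set $\G=\pi_1(S)$. We study conformally flat spacetimes of dimension $2+1$ which have $S$ as a Cauchy surface. Their holonomies are representations of $\G$ into $G=O_0(2,3)$, in general neither discrete nor faithful. Our aim is to recover such a spacetime from a hyperbolic metric on $S$ and from data carried by a geodesic lamination.

\subsection{Conformally flat spacetimes}

Unless otherwise stated, \emph{spacetime} means a CGHM conformally flat spacetime of dimension $2+1$, oriented, time-oriented and marked by $S$. Two spacetimes are identified when a conformal diffeomorphism between them respects these structures.

The spacetimes of constant curvature were classified by G. Mess \cite{Mess} in the flat and anti-de Sitter cases, and by K. Scannell \cite{Scannell} in the de Sitter case; see also \cite{BB}. Each time, the parameters are a hyperbolic metric and a measured lamination, as in Thurston's description of complex projective structures \cite{KT,KP}. These families have dimension $12k-12$, whereas the representations of $\G$ into $G$ depend on $20k-20$ parameters.

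Much less is known about the conformally flat classification problem, which R. Smaï \cite[Section 1.2]{SmaiCompletion} attributes to E. Witten. C. Rossi Salvemini \cite{Rossi} constructed maximal extensions and classified the spacetimes with conjugate points, whose Cauchy hypersurfaces are covered by spheres. Smaï produced examples from Anosov representations \cite{Smai}, and described the causal completion \cite{SmaiCompletion} and the futures of points \cite{SmaiFutures}.\\

\paragraph{\textit{Critical spacetimes.}} The future causal boundary of the universal cover $\tM$ is ruled by photons, its \emph{generators}. A \emph{crease point} is a boundary point at which at least two generators end. A generator is \emph{complete} if it develops onto a whole segment between two conjugate points of the Einstein universe. We say that $M$ is \emph{critical} if a complete generator ends at a crease point. Complete photons inside $\tM$ are not excluded by this condition.

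\subsection{Bending cocycles}

Let $E$ be the Lorentzian space with basis $(\nu,p_0,q_0)$, where $\ps{\nu}{\nu}=\ps{p_0}{q_0}=1$ and the other products vanish. Let $L=O_0(E)\simeq PSL(2,\R)$. The orbit of the ray of $p_0$ is a circle. We identify its universal cover with $\R$, so that $0$ lies over $p_0$ and $\nu$ is the increasing direction there. The universal covering group $\tilde L$ acts on $\R$. So does the reflection $j$ in $\nu^\perp$, with $j(0)=0$.

Let $X=\G\backslash\hy^2$ be a hyperbolic structure on $S$ and $\lambda$ a maximal geodesic lamination of $X$. The components of $\hy^2\setminus\tilde\lambda$ are ideal triangles, called \emph{plaques}. We denote by $c_P$ the center of a plaque $P$.

\begin{definition}\label{def cocycle}
A \emph{bending cocycle} is a $\G$-invariant map $g$ from pairs of plaques to $\tilde L$ such that $g(P,P)=1$, $g(Q,P)=j\,g(P,Q)^{-1}j$, and
\[g(P,Q)=g(P,R)\,g(R,Q)\quad\text{whenever $R$ separates $P$ from $Q$.}\]
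It is \emph{positive} if $g(P,Q)\cdot 0\geq 0$ for all $P,Q$. Its \emph{support} is then the lamination made of the leaves $\ell$ such that $g(P,Q)\cdot0>0$ for all $P,Q$ separated by $\ell$. It is \emph{dominated} if there is $\theta<1$ such that, for every $A>0$, the following holds for some $C$:
\begin{itemize}
\item[(D1)] $\|g(P,Q)\|\leq Ce^{\theta d(c_P,c_Q)}$ if some leaf separating $P$ from $Q$ passes within distance $A$ of both $c_P$ and $c_Q$;
\item[(D2)] $\|g(P,Q)p_0\|\leq Ce^{\theta d(c_P,c_Q)}$ if no leaf of the support separates $P$ from $Q$.
\end{itemize}
\end{definition}

The norms refer to the linear action on $E$. A \emph{change of gauge} replaces $g(P,Q)$ with $d_P^{-1}g(P,Q)d_Q$, where $P\mapsto d_P$ is a $\G$-invariant map to the one-parameter subgroup fixing $\nu$. Here is our main result.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every positive dominated bending cocycle $g$ on $(X,\lambda)$ defines a non-critical spacetime $M(X,\lambda,g)$.
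\item Every non-critical spacetime $M$ determines a hyperbolic structure $X$ and a geodesic lamination $\lambda^+$, possibly empty, with the following property. For each maximal lamination $\lambda\supset\lambda^+$, there is a positive dominated cocycle $g$, unique up to gauge, such that $M=M(X,\lambda,g)$. Its support is $\lambda^+$, and $M$ has no other presentation of this form.
\end{enumerate}
\end{theorem}

The holonomy of $M(X,\lambda,g)$ is given by an explicit infinite product (Section \ref{s bending}). The de Sitter, flat and anti-de Sitter bendings are recovered by taking $g$ in an elliptic, parabolic or hyperbolic one-parameter subgroup (Section \ref{s examples}).

\subsection{The bent surface of a spacetime}

The proof goes through the set $Z(M)$ of spacelike support planes of the future boundary of $\tM$. It carries a structure that we call a \emph{bent surface} (Definition \ref{def bent}). The main difficulty is to show that $\G$ acts properly and cocompactly on it, since nothing is assumed on the holonomy. This part holds for all spacetimes. We denote by $\mu_1(h)\geq\mu_2(h)$ the logarithms of the two largest singular values of $h\in G$.

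\begin{theorem}\label{general}
Let $M$ be any spacetime, with holonomy $\rho$.
\begin{enumerate}
\item $Z(M)$ is a bent surface, $\G\backslash Z(M)$ is homeomorphic to $S$, and $Z(M)$ determines $M$.
\item If $M$ is critical, there is a sequence $\{\gamma_n\}_n$ in $\G$ such that $\mu_1(\rho(\gamma_n))/n$ and $\mu_2(\rho(\gamma_n))/n$ both tend to $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{anosov}
Every spacetime whose holonomy group is a $P_1$-Anosov subgroup of $G$ is of the form $M(X,\lambda,g)$. Every $P_1$-Anosov representation $\G\to O_0(2,3)$ with negative limit set, in the sense of \cite{Smai}, is obtained by bending a Fuchsian representation along a positive dominated cocycle.
\end{corollary}

The classification is not complete in one respect. Critical spacetimes are determined by their bent surfaces, but we neither parametrize them nor prove that they are nowhere dense in the deformation space.

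Several ideas are borrowed. The surface $Z(M)$ is a conformal version of the cosmological level sets of Mess and F. Bonsante \cite{Mess,Bonsante}, and a Lorentzian version of the maximal balls of R. Kulkarni and U. Pinkall \cite{KP}. Transverse cocycles and products of unipotent elements along a lamination come from W. Thurston \cite{Thurston}, F. Bonahon \cite{Bonahon} and Bonahon--Dreyer \cite{BD}. They were developed for representations into higher rank groups in \cite{Pfeil,Wang,MMMZ}; see \cite{MV} for pleated surfaces of maximal representations into $O_0(2,n)$. Those works concern representations rather than conformal structures.

\subsection{Organization of the paper}
Section \ref{s prelim} collects facts on the Einstein universe, causal boundaries and laminations. Section \ref{s bent} introduces bent surfaces. They are compared with spacetimes in Section \ref{s spacetimes} and with cocycles in Section \ref{s cocycles}. Section \ref{s final} contains the proofs of the statements above, followed by examples.

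\section{Preliminaries}\label{s prelim}

We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants. The symbol $\Delta$ denotes the increment of a quantity between two points.

\subsection{The Einstein universe}\label{s ein}

Let $V=\R^{2,3}$ and let $Ein=Ein_{1,2}$ be the space of null rays of $V$. We use the same letter for a null vector and for its ray. For a null vector $p$, the set
\[\Mink(p)=\{z\in V:\ \ps zz=0,\ \ps zp=1\}\]
is an open subset of $Ein$, and a Minkowski space with direction $W_p=p^\perp/\R p$. We call \emph{positive} the vectors of $W_p$ which are future-directed in $\Mink(p)$. The positive unit timelike vectors form an oriented hyperbolic plane $\hy_p$. A vector $v\in W_p$ defines, up to an additive constant, the affine function $h_v=-\ps{\cdot}{v}$ on $\Mink(p)$.

Let $\mathcal U$ be the manifold of pairs $(p,Y)$ with $p\in Ein$ and $Y\in\hy_p$. If $x$ is null and $\ps xp=1$, then $W_p\simeq\{x,p\}^\perp\simeq W_x$. A pair $(p,Y)$ is thus read \emph{in the chart of $x$} as a point of $\Mink(x)$ together with a unit timelike vector, which is past-directed in $\Mink(x)$. Under a change of chart, $Y$ is transformed by a Lorentz matrix depending smoothly on $p$. The point $x+v$ of $\Mink(p)$ is the null vector $x+v-\frac12\ps vvp$. Hence, for timelike $v$,
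\begin{equation}\label{inversion}
x+v\in\Mink(p)\quad\text{is the point}\quad p-\frac{2v}{\ps vv}\in\Mink(x).
\end{equation}

\paragraph{\textit{Support pairs.}} A \emph{support pair} of a closed convex set $K\subset\Mink(x)$ is a pair $(p,Y)\in\mathcal U$ with $p\in K$ and $\ps{y-p}{Y}\leq0$ for all $y\in K$. For two support pairs, $\Delta p$ is orthogonal to a point of the segment $[Y,Y']$, so it is spacelike or zero. Moreover
\begin{equation}\label{monotone}
\ps{\Delta p}{\Delta Y}\geq0 .
\end{equation}
Thus $(p,Y)\mapsto p+Y$, followed by the projection to a spacelike plane, is injective on the set of support pairs. By invariance of domain, a surface which injects continuously into this set is open in it.

A \emph{past-regular domain} is an open set which is an intersection of pasts of null planes. Suppose that $K$ is the closure of such a domain and lies in a past cone. Then its support pairs form a plane. For $p\in\partial K$, the vectors $Y$ such that $(p,Y)$ is a support pair form the convex hull of the positive null directions $\eta$ with $p+\R_+\eta\subset\partial K$. See \cite{Mess} and \cite[Section 4]{Bonsante}.

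\subsection{The future boundary}\label{s boundary}

We use the standard notions of causality, as in \cite{Smai}, and often omit the developing map $\tM\to Ein$ from the notation.

\begin{theorem}[\cite{Rossi,SmaiCompletion,SmaiFutures}]\label{known}
A globally hyperbolic conformally flat spacetime has a unique maximal extension. If $M$ is maximal with Cauchy surface $S$, then $\tM$ has no conjugate points and its causal completion is a topological manifold with boundary. For every $x\in\tM$, the developing map sends $I^+(x)$ diffeomorphically onto a past-regular domain $D_x\subset\Mink(x)$. The time-reversed statement holds for $I^-(x)$.
\end{theorem}

If $x'\in I^-(x)$, then $\ps{x'}{\cdot}>0$ on $D_x$. So $D_x$ lies in the past cone of the point $x'$ of $\Mink(x)$.

A point of the future boundary $\partial^+\tM$ is the past $\Pi$ of a future-inextensible timelike curve. If $x\in\Pi$, this curve converges to a point $p\in\partial D_x$, the \emph{endpoint} of $\Pi$. This identifies the open set $\{\Pi: x\in\Pi\}$ with $\partial D_x$. Any two points of $\Pi$ lie in the past of a third one, so $\Pi$ embeds in $\Mink(p)$. By \eqref{inversion}, it contains the future cone of each of its points.

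We fix a smooth spacelike Cauchy surface, with lift $\tS\subset\tM$, and set $S_\Pi=\tS\cap\Pi$. A timelike line of $\Mink(p)$ meets $\Pi$ along an inextensible curve of $\tM$. Hence $S_\Pi$ is an entire spacelike graph in $\Mink(p)$.

\subsection{Laminations}\label{s lam}

Write $V=\R e_+\oplus\R e_-\oplus E$, where $e_\pm$ are null, orthogonal to $E$, and $\ps{e_+}{e_-}=-\frac12$. We choose the signs so that $o=e_++e_-$ is positive in $W_{p_0}$. We view $\hy^2\simeq\hy_{p_0}$ in the span of $(e_+,e_-,\nu)$, and its direct isometries as elements of $G$. Let $a_s$ be the translation $e_\pm\mapsto e^{\pm s}e_\pm$. The group $L$ is the stabilizer of $e_+$ and $e_-$ in $G$, and we extend $j$ by $je_\pm=e_\mp$. We set $(u\wedge v)y=\ps vyu-\ps uyv$.

Let $\lambda$ be a maximal lamination and $I$ a compact geodesic arc transverse to $\tilde\lambda$. By \cite{BS} and \cite[Section 1]{Bonahon}:
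\begin{equation}\label{gaps}
\text{$I\cap\tilde\lambda$ has length zero, and the $m$-th longest gap of $I$ has length $\leq Ce^{-cm}$.}
\end{equation}

Let $P\neq Q$ be plaques. Each plaque $R$ between them has an entry side and an exit side, which share a vertex. A \emph{horocyclic path} \cite{Thurston,Bonahon} starts on the side of $P$ facing $Q$ and ends on the side of $Q$ facing $P$. It is orthogonal to the separating leaves, and joins the two sides of each $R$ by a horocyclic arc centered at their common vertex. The lengths $t_R$ of these arcs obey \eqref{gaps}. The path, parametrized by arc length $t\in[0,t_1]$, has a Lipschitz frame $\sigma(t)\in\mathrm{Isom}^+(\hy^2)$ such that
\[\sigma^{-1}\sigma'=2\,e_{\epsilon}\wedge\nu\quad\text{almost everywhere.}\]
Here $\sigma(t)o$ is the current point, $\sigma(t)\nu$ is the direction of travel, and $\epsilon=\epsilon(R)=\pm$ indicates the common vertex. Another starting point replaces $\sigma$ with $\sigma a_s$, up to reparametrization.

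\section{Bent surfaces}\label{s bent}

\subsection{Definition and dynamics}

\begin{definition}\label{def bent}
A \emph{bent surface} is a topological plane $Z$ with a free, proper and cocompact action of $\G$, together with a representation $\rho:\G\to G$ and a continuous equivariant map $(p,Y):Z\to\mathcal U$, such that:
\begin{itemize}
\item[(B1)] every point has a neighborhood that $(p,Y)$ sends injectively into the support pairs of a closed convex subset of some $\Mink(x)$; we call this a \emph{convex chart};
\item[(B2)] $Y$ sends each connected component of a fiber of $p$ homeomorphically onto the convex hull of a closed subset of $\partial\hy_p$ with at least two points.
\end{itemize}
\end{definition}

Bent surfaces are considered up to equivariant homeomorphisms and the action of $G$. The components in (B2) are the \emph{strata}. By (B1), the fibers of $p$ are locally convex, so each stratum is open in its fiber. The local embeddings in $\mathcal U$ give $Z$ a Lipschitz structure.

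A \emph{line} is a complete geodesic $\zeta(s)$ of a stratum. Along it, $Y(s)=e^s\eta_++e^{-s}\eta_-$ with $\eta_\pm$ null. A limit of lines is a line, so the space $\mathcal G$ of parametrized lines is compact modulo $\G$.

Fix a continuous $\rho$-equivariant family of Euclidean norms $|\cdot|_\zeta$ on $V$, indexed by $\zeta\in Z$.

\begin{definition}
The bent surface $Z$ is \emph{dominated} if there are $\theta<1$ and $C$ such that, for all $\zeta,\zeta'$ in a common stratum and any vector $p$ on the corresponding ray,
\begin{equation}\label{dom}
|p|_{\zeta'}\leq Ce^{\theta d(Y,Y')}|p|_\zeta .
\end{equation}
\end{definition}

It is enough to check \eqref{dom} along lines. Indeed, any two points of an ideal convex hull lie within a universal distance of a complete geodesic of this hull.

\begin{lemma}\label{ends}
Let $Z$ be dominated. Every ideal point $\eta$ of a stratum has a unique lift $\xi\in p^\perp$ such that $|\xi|_{\zeta(s)}=O(e^{-s})$ along the lines ending at $\eta$. The lifts $\xi_\pm$ of the ends of a line depend continuously on the line. For some $\theta<1$ we have, uniformly,
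\begin{equation}\label{splitting}
|\xi_\pm|_{\zeta(s)}\asymp e^{\mp s},\qquad |v|_{\zeta(s)}\leq Ce^{\theta|s|}|v|_{\zeta(0)}\quad\text{for }v\in\{\xi_+,\xi_-\}^\perp .
\end{equation}
If two lines are at bounded distance at time $0$, and again at times $T,T'\geq0$, then the angle between $\R\xi_+$ and $\R\xi'_+$ for $|\cdot|_{\zeta(0)}$ is $O(e^{-(1-\theta)T})$.
\end{lemma}

\begin{proof}
Let $\xi_s$ be the lift of $\eta_+$ of least norm at $\zeta(s)$. By compactness, $|\xi_s|_{\zeta(s)}\asymp e^{-s}$. Hence $\xi_{s+1}-\xi_s=c_sp$ with $|c_s|\leq Ce^{-s}/|p|_{\zeta(s)}$. By \eqref{dom}, the sum of the $c_n$ over $n\geq s$ obeys the same bound, with a larger constant. So $\xi_n$ converges, locally uniformly on $\mathcal G$, to a lift with the required decay. It is unique because $|p|_{\zeta(s)}$ decays no faster than $e^{-\theta s}$.

The space $\{\xi_+,\xi_-\}^\perp$ is filtered by $\R p$ and $p^\perp$. On the graded pieces, norms vary like $|p|_{\zeta(s)}$, $1$ and $1/|p|_{\zeta(s)}$. The change of norm is therefore a product of bounded triangular matrices whose diagonal entries are controlled by \eqref{dom}. This gives \eqref{splitting}, with a slightly larger $\theta$.

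For the last claim, the strongest contraction of norms between the two places is comparable to $e^{-T}$ and to $e^{-T'}$, so $T'=T+O(1)$. Thus $\xi_+'$ has norm $O(e^{-T})$ at $\zeta(T)$. Its component in $\R\xi_-\oplus\{\xi_+,\xi_-\}^\perp$ then has norm $O(e^{-(1-\theta)T})$ at $\zeta(0)$, by \eqref{splitting}.
\end{proof}

\subsection{The collar of a bent surface}

An \emph{origin} is an equivariant locally Lipschitz choice of a point $w(\zeta)\in\Mink(p)$. A \emph{scale} is an equivariant locally Lipschitz choice of a length $r(\zeta)>0$ in $\Mink(p)$. Both are homogeneous of degree $-1$ in the vector $p$, and both exist by partitions of unity. In the chart of $x$, the normalization $\ps xp=1$ makes $r$ a function.

\begin{lemma}\label{scale}
A dominated bent surface has a scale which satisfies, locally in every chart,
\begin{equation}\label{scale ineq}
|\Delta\log r|\leq\theta'\,d(Y,Y')+K|\Delta p|,
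\end{equation}
where $\theta'<1$ is fixed and $K$ is a local constant.
\end{lemma}

\begin{proof}
Let $r_0=1/|p|_\zeta$ and $\theta<\theta'<1$. Choose $T$ with $e^{(\theta'-\theta)T}>3C$, where $C$ is the constant of \eqref{dom}. Given $\zeta_1\in Z$, consider the closed ball of radius $T$ around $\zeta_1$ in its stratum. Take a small relatively compact neighborhood $O$ of this ball, whose closure meets the fiber of $p_1$ only in this stratum. In some chart, define on $\bar O$
\[r_{\zeta_1}=r_0(\zeta_1)\exp\big(\theta' d(Y,Y_1)+K|p-p_1|\big),\]
where $|\cdot|$ is a Euclidean norm. By \eqref{dom}, $r_{\zeta_1}>3r_0$ near the points of $\partial O$ which lie in the stratum. On the rest of $\partial O$, $p$ stays away from $p_1$, so the same inequality holds for large $K$. On the other hand, $r_{\zeta_1}<2r_0$ near $\zeta_1$.

Finitely many of these last neighborhoods cover $Z$ modulo $\G$. Let $r$ be the minimum of the corresponding functions and of their translates. None of them realizes the minimum near the boundary of its domain. So $r$ is locally a finite minimum of functions satisfying \eqref{scale ineq} in their own chart. A change of chart modifies $\Delta\log r$ and $d(Y,Y')$ by $O(|\Delta p|)$, which only affects $K$.
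\end{proof}

Given an origin and a scale, we set $z_\tau(\zeta)=w(\zeta)+\tau\, r(\zeta)\,Y(\zeta)\in\Mink(p)$. The curve $\tau\mapsto z_\tau(\zeta)$ is future timelike and tends to $p(\zeta)$.

\begin{proposition}\label{collar}
For large $\tau_0$, the map $z:Z\times(\tau_0,\infty)\to Ein$ is a local homeomorphism. It thus defines a conformally flat structure on $\G\backslash Z\times(\tau_0,\infty)$, the \emph{collar} of $Z$. If the scale satisfies \eqref{scale ineq}, the collar is globally hyperbolic and the levels of $\tau$ are Cauchy surfaces.
\end{proposition}

\begin{proof}
We work in finitely many convex charts covering $Z$ modulo $\G$. Set $\varrho=\tau r$ and $w=x+v_0$. By \eqref{inversion}, $z=p-2v/\ps vv$ with $v=v_0+\varrho Y$. For two nearby points let $\delta=|\Delta p|+|\Delta Y|+|\Delta\log\varrho|$, where we use Minkowski norms. Since $v_0$ is Lipschitz,
\begin{equation}\label{increment}
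\frac\varrho2\,\Delta z=\Big(\frac\varrho2\,\Delta p+\Delta Y\Big)-(\Delta\log\varrho)\,Y+O(\delta/\tau)+O(\delta^2).
\end{equation}
The vectors $\Delta p$ and $\Delta Y$ are orthogonal to $Y$ up to $O(\delta^2)$. So if $\delta\leq\tau^{-2}$, we may regard the bracket as a vector of $Y^\perp$, and the total error is $O(\delta/\tau)$. By \eqref{monotone}, the norm of the bracket is at least
\[m=\Big(\frac{\varrho^2}4|\Delta p|^2+|\Delta Y|^2\Big)^{1/2}.\]
Hence $\Delta z\neq0$ when $\tau$ is large and $\delta\neq0$. The first claim follows by invariance of domain.

Assume \eqref{scale ineq}, and take the two points on the same level. By the Cauchy--Schwarz inequality, $|\Delta\log\varrho|\leq(\theta'^2+4K^2/\varrho^2)^{1/2}m$. For large $\tau$, the vector $\Delta z$ is therefore spacelike. The levels are locally acausal and the curves $\tau\mapsto z_\tau(\zeta)$ are timelike, so $\tau$ increases strictly along future causal curves. As $\tau$ is proper on the collar, its levels are Cauchy surfaces.
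\end{proof}

This proof does not use the simple connectedness of $Z$. Formula \eqref{increment} also shows that the projections of $p+Y$ to $Y^\perp=T_Y\hy_p$, in the various convex charts, all induce the same orientation on $Z$. We take markings compatible with this orientation.

\section{Bent surfaces and spacetimes}\label{s spacetimes}

\subsection{Generators}

Let $M$ be a spacetime, $\Pi\in\partial^+\tM$ with endpoint $p$, and $\eta\in W_p$ a positive null vector. Take $z,x\in\Pi$ with $a:=h_\eta(z)>h_\eta(x)$. The ray $z+\R_+\eta$ lies in $\Pi$ and eventually enters $I^+(x)$. By \eqref{inversion}, it converges in $\Mink(x)$ to
\[y_a=p+\frac{\eta}{a-h_\eta(x)} .\]
Since $D_x$ is convex and contains the past of its points, the open ray $p+\R_{>0}\eta$ lies either in $\partial D_x$ or in $D_x$. In the first case, all rays $z+\R_+\eta$ are future-inextensible in $\tM$, and we call $\eta$ a \emph{generator} of $\Pi$. This notion does not depend on $x$.

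The point $y_a$ tends to $p$ as $a\to+\infty$ and to $-p$ as $a\to-\infty$. So a generator $\eta$ is \emph{complete} exactly when $h_\eta$ is unbounded below on $\Pi$.

\begin{lemma}\label{photons}
Let $\Sigma$ be a Cauchy surface of $\tM$.
\begin{enumerate}
\item If $\eta$ is a generator, $h_\eta$ has the same infimum on $\Pi$ and on $\Sigma\cap\Pi$.
\item Otherwise, $h_\eta$ is bounded below on $\Sigma\cap\Pi$, and its sublevel sets there are relatively compact in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, a line of direction $\eta$ meeting $\Pi$ does so along an inextensible photon of $\tM$. This photon meets $\Sigma$, and $h_\eta$ is constant on it.

In the second case, the points $y_a$ form a photon of $\tM$, and $\{h_\eta\leq a\}\cap\Pi\subset J^-(y_a)$. This gives the relative compactness. If $h_\eta$ were unbounded below on $\Sigma\cap\Pi$, the points $y_a$ with $a\leq0$ would stay in the compact set $J^+(\Sigma)\cap J^-(y_0)$. They would converge to a point of $\tM$ developing to $-p$. For $x'$ in the chronological past of this point, Theorem \ref{known} gives $\ps{x'}{-p}>0$ and $\ps{x'}{y_a}>0$ for all $a$. Letting $a\to+\infty$, we get a contradiction.
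\end{proof}

Let $F(\Pi)\subset\hy_p$ be the convex hull of the generators of $\Pi$. It is non-empty exactly at crease points. We define
\[Z(M)=\{(\Pi,Y):\ \Pi\in\partial^+\tM,\ Y\in F(\Pi)\}.\]
The open subset where $x\in\Pi$ is the plane of support pairs of $\overline{D_x}$. These planes are nested for chronologically related points $x$. So $Z(M)$ is a connected surface satisfying (B1) and (B2), with strata $F(\Pi)$.

\subsection{Proper discontinuity and compactness}

For $x\in S_\Pi$, let $N(x)\in\hy_p$ be the unit normal to $S_\Pi$ at $x$. Read in the chart of $x$, it is the normal to $\tS$ and does not depend on $\Pi$. For $c\geq0$, set
\[\K_c=\{(x,\Pi,Y):\ x\in S_\Pi,\ Y\in F(\Pi),\ d(Y,N(x))\leq c\}.\]
The fiber of $\K_0$ over $(\Pi,Y)\in Z(M)$ is the set of critical points of $h_Y$ on $S_\Pi$.

\begin{lemma}\label{Kc}
The projection $\K_c\to\tS$ is proper. In particular, $\G\backslash\K_c$ is compact.
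\end{lemma}

\begin{proof}
Let $(x_n,\Pi_n,Y_n)\in\K_c$ with $x_n\to x$. Choose points $x'',x',x,y$ in this chronological order. In the chart of $x''$, the endpoints $p_n$ eventually lie in $\partial D_{x''}$ and in the future cone of $x'$. This set is bounded, so we may assume that $\Pi_n\to\Pi$.

In the chart of $x_n$, the vectors $Y_n$ are bounded, $p_n$ lies in the past cone with vertex $x'$, and $\ps{y-p_n}{Y_n}\leq0$. Hence $p_n$ is bounded in these converging charts, and $\ps xp>0$. So $x$, which lies in the causal past of $p$, lies in its chronological past: $x\in\Pi$. A subsequence of $Y_n$ converges to a point of $F(\Pi)$.
\end{proof}

\begin{lemma}\label{heights}
Let $\Pi$ be a crease point with $F(\Pi)\neq\hy_p$. For every $Y\in\hy_p$, the function $h_Y$ is proper and bounded below on $S_\Pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{photons}, this holds when $Y$ is a positive combination of three distinct null directions which are not generators. This settles the case where $F(\Pi)$ is a geodesic. In the remaining case, $F(\Pi)$ has an interior point $Y_0$, and the conclusion holds for at least one vector $Y_1$.\\

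\textit{Claim. The Gauss map $N:S_\Pi\to\hy_p$ is proper.}

Suppose that $x_n$ diverges in $S_\Pi$ while $N(x_n)$ stays bounded. By Lemma \ref{Kc}, we may assume that $\gamma_n(x_n,\Pi,Y_0)$ converges in some $\K_c$. In a chart, the sets $F(\gamma_n\Pi)$ contain discs of a fixed radius with converging centers. Distinct boundary points of a convex set have normal sets with disjoint interiors. So $\gamma_n\Pi$ is eventually constant, and we may assume that $\gamma_n\Pi=\Pi$. Infinitely many $\gamma_n$ are distinct, since $\gamma_nx_n$ converges in $S_\Pi$. Since $\gamma_nY_0$ is bounded, the isometries they induce on $\hy_p$ subconverge to an isometry $A$, which preserves the set of generators.

A direction $\omega$ which is not a generator defines a photon of $\tM$. This photon meets $\tS$ at one point $y(\omega)$, which depends continuously on $\omega$. Thus $\gamma_ny(\omega)$ subconverges to $y(A\omega)$. This contradicts the properness of the action on $\tS$, and proves the claim.\\

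Write $S_\Pi$ as the graph of a function $f$ over $Y_1^\perp$. Then $f$ is bounded below, and $|\nabla f|\to1$ at infinity. Given $\kappa<1$, every descending gradient line must reach the compact set $\{|\nabla f|\leq\kappa\}$. Hence $f(y)\geq\kappa|y|-C_\kappa$. This holds for every $\kappa<1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{cocompact}
The projection $\K_0\to Z(M)$ is proper and onto. Consequently, $\G$ acts freely, properly and cocompactly on $Z(M)$.
\end{proposition}

\begin{proof}
Assume first that $F(\Pi)=\hy_p$ for some $\Pi$. This stratum is open and closed, so it is all of $Z(M)$. For $x\in\Pi$, the domain $D_x$ is the past cone of $p$. So $\Pi$ contains the futures as well as the pasts of its points, and $\Pi=\tM$. We now follow Mess. The Gauss map $\tS\to\hy_p$ is equivariant and pulls $T\hy_p$ back to $T\tS$. The action of $\G$ on $\hy_p$ thus has maximal Euler number, and is Fuchsian by \cite{Goldman}. Hence the Gauss map is proper and onto.

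Otherwise, Lemma \ref{heights} applies to every crease point. Each $h_Y$ has a minimum on $S_\Pi$, so the projection is onto. For $(x,\Pi,Y)\in\K_0$, choose a compact disc of $S_\Pi$ whose interior contains $\{h_Y\leq h_Y(x)\}$. For nearby $(x',\Pi',Y')$, this disc lies in $S_{\Pi'}$, and $h_{Y'}>h_{Y'}(x')$ on its boundary. By Lemma \ref{Kc}, there is therefore a constant $d_0$ such that, for all points of $\K_0$, the component of $x$ in $\{h_Y\leq h_Y(x)\}$ has diameter at most $d_0$ in $\tS$.

Let $x,x'$ be two critical points of the same $h_Y$. Let $c$ be the least level at which they lie in the same component of $\{h_Y\leq c\}$. This component contains a critical point of height $c$, since otherwise the gradient flow would push it below $c$ while fixing $x$ and $x'$. Hence $d(x,x')\leq d_0$.

Finally, for $(\Pi',Y')$ near $(\Pi,Y)$, the function $h_{Y'}$ has a local minimum in the disc above. So all its critical points lie within $d_0$ of this disc, and the projection is proper by Lemma \ref{Kc}. The action is free because $\G$ is torsion-free.
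\end{proof}

\subsection{Recovering the spacetime}

\begin{proposition}\label{determines}
The surface $Z(M)$ is a plane, hence a bent surface. It determines $M$.
\end{proposition}

\begin{proof}
Write $Z=Z(M)$, and choose an origin and a scale. If $x\in\Pi$, then for $\zeta'=(\Pi',Y')$ near $(\Pi,Y)$ and $\tau$ large, $z_\tau(\zeta')$ lies in the future cone of $x$ in $\Mink(p')$, hence in $\Pi'$. For large $\tau_0$, we thus get a map
\[\G\backslash Z\times[\tau_0,\infty)\longrightarrow M\]
which is a conformal local diffeomorphism on the interior. The curves $\tau\mapsto z_\tau(\zeta)$ are future-inextensible, so by compactness they go uniformly to the future end of $M$. The map is therefore proper.

Let $M^+$ be the future of a Cauchy surface lying after the image of the level $\tau_0$. Over $M^+$, our map is a finite covering. No component of the preimage of $M^+$ is relatively compact, so this preimage is connected, and it contains $\G\backslash Z\times(\tau_1,\infty)$ for some $\tau_1$. Since $Z$ is connected, the covering is onto on fundamental groups. It is thus a diffeomorphism. The inclusions
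\[\G\backslash Z\times(\tau_1,\infty)\subset M^+\subset\G\backslash Z\times(\tau_0,\infty)\]
show that $\pi_1(\G\backslash Z)\to\G$ is injective. So $Z$ is a plane.

If $Z(M')=Z$, the collar identifies neighborhoods of the future ends of $M$ and $M'$. A late Cauchy surface of $M$ becomes a closed spacelike surface of $M'$ carrying its fundamental group, hence a Cauchy surface \cite{BILY}. By uniqueness of maximal extensions, $M=M'$.
\end{proof}

\begin{proposition}\label{noncritical}
If $M$ is not critical, then $Z(M)$ is dominated.
\end{proposition}

\begin{proof}
Let $\zeta(s)$ be a line in $F(\Pi)$. By Lemma \ref{photons}, every null direction $\eta$ gives a function $h_\eta$ which is bounded below on $S_\Pi$. Normalize $h_\pm=h_{\eta_\pm}$ to have infimum $0$ there. Let $x_s$ be a minimum of $h_{Y(s)}=e^sh_++e^{-s}h_-$. For all $x\in S_\Pi$ we have $h_+(x_s)\leq h_+(x)+e^{-2s}h_-(x)$. Hence $h_+(x_s)\to0$ as $s\to+\infty$.

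The differential of $|p|_{\zeta(s)}e^sh_+$ at $x_s$ does not vanish, since $S_\Pi$ is spacelike. By compactness of $\G\backslash\K_0$, this function drops by a uniform amount $\varepsilon>0$ near $x_s$. As it is non-negative,
\[\varepsilon\, e^{-s}/|p|_{\zeta(s)}\leq h_+(x_s)\longrightarrow0 .\]
So the continuous multiplicative cocycle $e^{-s}|p|_{\zeta(0)}/|p|_{\zeta(s)}$ tends to $0$ at every point of the compact space $\G\backslash\mathcal G$. It then drops below $\frac12$ in uniformly bounded time, and decays exponentially. Applied to both orientations of each line, this gives \eqref{dom}.
\end{proof}

\begin{proposition}\label{realization}
Every dominated bent surface $Z$ is the bent surface of a non-critical spacetime.
\end{proposition}

\begin{proof}
By Lemma \ref{scale} and Proposition \ref{collar}, $Z$ has a globally hyperbolic collar. Let $M$ be its maximal extension, and let $\Sigma=Z\times\{\tau_1\}$ with $\tau_1$ large. Let $\Pi(\zeta)$ be the past in $\tM$ of the curve $\tau\mapsto z_\tau(\zeta)$.

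For a geodesic segment $\zeta(t)$ in a stratum, the curve $t\mapsto z_{\tau e^{nt}}(\zeta(t))$ is timelike when $n$ is large. So $\Pi=\Pi(\zeta)$ depends only on the stratum, and $\Sigma\cap\Pi$ contains this whole stratum. As strata are not compact, the curve $z_\tau(\zeta)$ has no future endpoint in $\tM$. Thus $\Pi\in\partial^+\tM$, with endpoint $p(\zeta)$.

Let $\zeta(s)$ be a line of the stratum, and set $z(s)=z_{\tau_1}(\zeta(s))\in\Mink(p)$. The vector $|p|_{\zeta(s)}z(s)$ has bounded norm at $\zeta(s)$. Its coefficient on $e^s\xi_+$ is at least $1$, because $\tau_1$ is large. By \eqref{splitting}, as $s\to+\infty$, the ray of $z(s)$ tends to that of $\xi_+$, and
\[\ps{z(s)}{\xi_+}=O\big(e^{-s}/|p|_{\zeta(s)}\big)\longrightarrow0 .\]
So $h_{\eta_+}$ is bounded along a divergent curve of $\Sigma$, and $\eta_+$ is a generator by Lemma \ref{photons}. Moreover, $\Sigma\cap\Pi$ is achronal in $\Mink(p)$. For $z'\in\Sigma\cap\Pi$ we thus have $\ps{z'}{z(s)}\leq0$, and in the limit $\ps{z'}{\xi_+}\leq0$. By Lemma \ref{photons} again, the generator $\eta_+$ is not complete.

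It follows that $Y(\zeta)\in F(\Pi(\zeta))$, which defines an equivariant map $Z\to Z(M)$. It is continuous, because a point of $\Pi(\zeta)$ belongs to $\Pi(\zeta')$ for $\zeta'$ near $\zeta$. It is locally injective by (B1). Both surfaces are planes with compact quotients, so this map is a homeomorphism. Hence every generator at a crease point is one of the directions $\eta_+$ above, and $M$ is not critical.
\end{proof}

\section{Bent surfaces and bending cocycles}\label{s cocycles}

\subsection{Bending}\label{s bending}

Let $g$ be a positive cocycle on $(X,\lambda)$. Along a horocyclic path from $P$ to $Q$, set $n(t)=g(P,R)\nu$ and $\vartheta(t)=g(P,R)\cdot0$ when $t$ lies in the arc of $R$. By positivity, $\vartheta$ is non-decreasing. We call $g$ \emph{summable} if $n$ is integrable along every such path. In that case, let $U$ be the solution in $G$ of
\[U^{-1}U'=2\,e_\epsilon\wedge n,\qquad U(0)=\sigma(0).\]
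Equivalently, $\sigma(0)^{-1}U(t_1)$ is the ordered product of the elements $\exp(2t_R\,e_\epsilon\wedge g(P,R)\nu)$. Set
\[B(P,Q)=U(t_1)\,g(P,Q)\,\sigma(t_1)^{-1}.\]
This does not depend on the starting point, since $a_s$ commutes with $L$.

On the arc of $R$, the product $U(t)g(P,R)\sigma(t)^{-1}$ has zero derivative, so it equals $B(P,R)$. After this arc, $B(P,R)^{-1}U(t)g(P,R)$ solves the equation for the pair $(R,Q)$. Similarly, $B(P,Q)^{-1}U(t_1-t)g(P,Q)j$ solves the equation for $(Q,P)$. Hence $B(P,Q)=B(P,R)B(R,Q)$ and $B(Q,P)=B(P,Q)^{-1}$. Any three plaques have a median plaque, so the first relation holds for all triples. Fix a plaque $P_0$ and write $B(P)=B(P_0,P)$. Then
\[\rho(\gamma)=B(\gamma P_0)\,\gamma\]
is a representation of $\G$ into $G$: the Fuchsian representation \emph{bent along $g$}.

We now open up the leaves at which $\vartheta$ jumps. Extend the path slightly into $P$ and $Q$, and complete the graph of $\vartheta$ by vertical segments. Near the separating leaves, the points of $\hy^2$ are written $\sigma(t)a_so$. We replace the coordinate $t$ with a point $(t,\vartheta)$ of the completed graph. The cocycle relations identify the charts given by different pairs of plaques. They define a surface $Z(X,\lambda,g)$ with a proper equivariant projection to $\hy^2$, whose fibers are points or arcs. This surface is therefore a plane, with a proper cocompact action. We map it to $\mathcal U$ by
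\[(p,Y)=B(R)\,(p_0,y)\ \text{ over }y\in R,\qquad (p,Y)=B(P)U(t)\,(\pi(\vartheta),a_so)\ \text{ in the charts},\]
where $\pi(\vartheta)$ is the null ray of $E$ below $\vartheta$. The two formulas agree over plaques.

\begin{proposition}\label{cocycle to surface}
If $g$ is positive and summable, then $Z(X,\lambda,g)$ is a bent surface.
\end{proposition}

\begin{proof}
We check (B1) near a point $\zeta_0$ lying over a leaf. After moving by constant elements of $G$ and $L$, we may assume that $B(P)U=1$ and $\pi=p_0$ at $\zeta_0$; we omit $B(P)$. We use the local coordinate $\pi(\vartheta)=p_0+\vartheta\nu-\frac12\vartheta^2q_0$, for which $\ps{\pi(\vartheta)}{\pi(\vartheta')}=-\frac12(\vartheta'-\vartheta)^2$. The vector $n(t)$ is a unit vector tangent to the null cone at $\pi(\vartheta(t))$, in the increasing direction. So
\[n=\dot\pi(\vartheta)+\kappa\,\pi(\vartheta),\qquad\text{with $\kappa$ integrable in $t$.}\]
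Since $(e_\epsilon\wedge n)\pi=0$, we have $dp=U\dot\pi\,d\vartheta$. For two points $\zeta,\zeta'$ tending to $\zeta_0$, this gives
\begin{equation}\label{pp}
\Delta p=\Delta\vartheta\,(\nu+o(1)),\qquad \ps{p'}{p}=-\big(\tfrac12+o(1)\big)(\Delta\vartheta)^2 .
\end{equation}
Consider the fixed vector $Y=U(t)a_so$. The component of $U(u)^{-1}Y$ in $E$ vanishes at $u=t$. Its derivative is $-b(u)n(u)$, where $b=-2\ps{e_\epsilon}{U^{-1}Y}$ is positive and bounded. Hence
\[\ps{p'}{Y}=-\int_t^{t'}b(u)\Big[(\vartheta'-\vartheta(u))-\frac{\kappa(u)}2(\vartheta'-\vartheta(u))^2\Big]du\ \leq\ o(1)\,(\Delta\vartheta)^2,\]
because $\vartheta$ is monotone. Choose a null vector $x$ with $\ps xp>0$ and $\ps xY<0$ at $\zeta_0$. The representative of $Y$ in $\{x,p\}^\perp$ is $Y+fp$, with $f$ positive and bounded away from $0$. By \eqref{pp}, $\ps{p'}{Y+fp}\leq0$ near $\zeta_0$. In the chart of $x$, all these pairs therefore support the intersection of the half-spaces they define.

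If $\zeta$ and $\zeta'$ have the same ray $p$, then $\Delta\vartheta=0$ by \eqref{pp}. Between them, $n$ is then constant modulo $\pi$, so $Y$ modulo $p$ is an isometric image of $\sigma(t)a_so$. This proves the local injectivity. It also shows that the strata are single lines over leaves, and closures of the complementary regions of the support, each mapped isometrically by $Y$. This is (B2).
\end{proof}

\begin{proposition}\label{domination}
A positive dominated cocycle is summable. A positive summable cocycle is dominated if and only if its bent surface is dominated.
\end{proposition}

\begin{proof}
Along a fixed horocyclic path, the entry side of $R$ passes at bounded distance from $c_P$ and $c_R$, and $d(c_P,c_R)\leq|\log t_R|+C$. By (D1), $t_R\|g(P,R)\|\leq Ct_R^{1-\theta}$. This is summable by \eqref{gaps}.

For the second claim, we may index the norms on $V$ by $y\in\hy^2$. If $y=\sigma(t)a_so$ lies on a leaf reached by a path starting at $P$, let $\Phi_P(y)=B(P)U(t)a_s$. By compactness, $|\Phi_P(y)v|_y\asymp\|v\|$ when $d(y,c_P)\leq A$. Let $y,y'$ lie on a leaf separating $P$ from $Q$. Then $\Phi_Q(y')=\Phi_P(y')g(P,Q)j$, and $\Phi_P(y')=\Phi_P(y)$ on $E$. If $y$ and $y'$ are within $A$ of $c_P$ and $c_Q$ respectively, we get
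\begin{equation}\label{compare}
\|g(P,Q)\|\asymp\sup\big\{|v|_y/|v|_{y'}:\ v\in\Phi_P(y)E\setminus\{0\}\big\}.
\end{equation}
Besides, $|B(P)p_0|_{c_P}\asymp1$. So (D2) is inequality \eqref{dom} between centers of plaques.

Suppose that the bent surface is dominated. The lifts $\Phi_P(y)e_\pm$ are bounded at $y$, so they are the vectors $\xi_\pm$ of Lemma \ref{ends}. Then \eqref{splitting} and \eqref{compare} give (D1), and \eqref{dom} gives (D2).

Suppose that $g$ is dominated. For large $A$, each point of a leaf is within $A$ of the center of a plaque on either side. So \eqref{compare} gives \eqref{dom} along all lines lying over leaves. It remains to treat a complementary region of the support. Modulo its stabilizer, it consists of a compact part and finitely many spikes. A geodesic segment in it can thus be cut into at most three pieces. The first and the last stay in spikes, at bounded distance from boundary leaves, and are controlled by the case of lines. The middle one has its ends at bounded distance from centers of plaques of the region, and is controlled by (D2).
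\end{proof}

\subsection{Straightening}

Let $Z$ be a dominated bent surface. We call \emph{boundary line} a line which does not meet the interior of a two-dimensional stratum. These lines are pairwise disjoint, and their union is closed. Fix an auxiliary hyperbolic metric on $S$.

\begin{lemma}\label{straighten}
The lines of $Z$ are uniform quasi-geodesics. The geodesics with the same endpoints as the boundary lines form a lamination $\lambda^+$. The two-dimensional strata, with their ideal boundaries, correspond bijectively to the complementary regions of $\tilde\lambda^+$.
\end{lemma}

\begin{proof}
Norms at two points at distance $D$ differ by a factor at most $Ce^{CD}$. By \eqref{splitting}, lines are therefore uniform quasi-geodesics, and strata are quasi-isometrically embedded. Disjoint lines of a plane have unlinked endpoints. With the compactness of $\G\backslash\mathcal G$, this gives the lamination. It also shows that the ideal boundary of a two-dimensional stratum spans a complementary region, and that distinct strata give distinct regions.

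If $\lambda^+$ is empty, $Z$ is a single stratum. Otherwise, let $\ell$ be a side of a complementary region $\Omega$. The boundary lines straightening to $\ell$ form a compact ordered family; take the last one towards $\Omega$. It is not a limit of boundary lines from this side, since these would straighten to leaves entering $\Omega$. So it bounds a two-dimensional stratum on this side, and this stratum corresponds to $\Omega$.
\end{proof}

\begin{proposition}\label{surface to cocycle}
For every maximal lamination $\lambda\supset\lambda^+$, there are a unique hyperbolic structure $X$ and a positive summable cocycle $g$, unique up to gauge, such that $Z=Z(X,\lambda,g)$. The support of $g$ is $\lambda^+$, and $X$ does not depend on $\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{straighten}, the leaves of $\lambda\setminus\lambda^+$ come from lines inside the strata. Together with the boundary lines, they cut $Z$ into ideal triangles indexed by the plaques. The lifts $\xi$ of the vertices of a triangle $R$ span a space $H_R\subset p^\perp$ isometric to $W_p$. Choose equivariantly a vector $p_R$ on the ray $p$ of $R$; this choice is the gauge. At a point $y$ of a co-oriented side, the \emph{frame of $R$} is the element of $G$ which sends $o$ to $y\in H_R$, $\nu$ to the unit normal in $H_R$, and $p_0$ to $p_R$, and which sends $e_\pm$ into $H_R$.

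Fix triangles $P\neq Q$. Let $\mathcal S$ be the compact ordered set of lines which separate them, co-oriented from $P$ to $Q$. Two consecutive lines of $\mathcal S$ are the sides of a triangle. Identifying such pairs makes $\mathcal S$ connected.\\

\textit{Step 1: transport.} Let $I$ be a geodesic arc from $P$ to $Q$ in the auxiliary metric. Two leaves meeting $I$ at distance $\delta$ stay close for a time $|\log\delta|-C$ in both directions. By Lemma \ref{ends}, the directions $\R\xi_\pm$ of a line of $\mathcal S$ depend only on its leaf, and are Hölder functions on $I\cap\tilde\lambda$.

For $R$ between $P$ and $Q$, let $u_R$ be the parabolic isometry of $H_R$ taking the entry side to the exit side, extended by the identity on $H_R^\perp$. It fixes $p_R$. It equals $\exp(\xi_\epsilon\wedge v)$, where the size of $v$ is controlled by the distance between the two other vertices. Hence $\|u_R-1\|\leq C|I\cap R|^\alpha$ for some $\alpha>0$. By \eqref{gaps}, the ordered product $u(\ell,\ell')$ of the $u_R$ between two lines of $\mathcal S$ converges absolutely. It sends $\R\xi_\pm(\ell)$ to $\R\xi_\pm(\ell')$. Indeed, the product over the $m$ longest gaps does so up to $m+1$ errors, each of size $O(e^{-\alpha cm})$.

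Let $\Phi_0$ be the frame of $P$ at a point of its exit side $\ell_0$, and set $\Phi(\ell)=u(\ell_0,\ell)\Phi_0$. By continuity, $\Phi(\ell)e_\pm$ is a positive multiple of $\xi_\pm(\ell)$. So $\pi(\ell)=\Phi(\ell)^{-1}p(\ell)$ is a null ray of $E$. It is continuous in $\ell$ and takes the same value on the two sides of a triangle. It thus has a continuous lift $\vartheta:\mathcal S\to\R$ with $\vartheta(\ell_0)=0$.

If $\ell$ is the entry side of $R$, the frame of $R$ at $\Phi(\ell)o$ is $\Phi(\ell)h$ for some $h\in L$. Let $g(P,R)$ be the lift of $h$ which sends $0$ to $\vartheta(\ell)$; this includes the case $R=Q$. Restarting the transport from $R$, or reversing it, gives the relations of Definition \ref{def cocycle}. So $g$ is a bending cocycle. Crossing $R$ multiplies $\Phi$ on the right by
\begin{equation}\label{factor}
\exp\big(2t_R\,e_\epsilon\wedge g(P,R)\nu\big),
\end{equation}
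where $t_R>0$ is a horocyclic length in $H_R$. The bound on $u_R$ shows that $\sum t_R\|g(P,R)\nu\|<\infty$.\\

\textit{Step 2: positivity.} Let $\ell<\ell'$ be close to a given line of $\mathcal S$, whose unit normal in a convex chart we denote by $n$. We have $\ps{\Delta p}{Y}\leq0$ on a segment of $\ell$, and $\ps{\Delta p}{Y'}\geq0$ on a nearby segment of $\ell'$. Hence $\Delta p=c\,(n+o(1))$ for some real $c$. Choose points on the two lines such that $\Delta(p+Y)$ projects to a positive multiple of $n$. By \eqref{monotone}, $\ps{\Delta p}{\Delta(p+Y)}\geq|\Delta p|^2$, so $c\geq0$.

Take finitely many triangles between $\ell$ and $\ell'$, in order, with parabolic elements $u_1,\dots,u_m$ and null vectors $p_1,\dots,p_m$ normalized in the chart. Put $p_{m+1}=p(\ell')$. Since $u_ip_i=p_i$,
\[u_1^{-1}\cdots u_m^{-1}p(\ell')-p(\ell)=(p_1-p(\ell))+\sum_{i=1}^mu_1^{-1}\cdots u_i^{-1}(p_{i+1}-p_i).\]
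All increments are non-negative multiples of $n+o(1)$, and all partial products are $1+o(1)$. In the limit, $u(\ell,\ell')^{-1}p(\ell')-p(\ell)=c\,(n+o(1))$. As $\Phi(\ell)\in G$, the vector $n$ corresponds to the increasing direction at $\pi(\ell)$. So $\vartheta$ is non-decreasing, and it is constant between two lines exactly when they lie in the same stratum. Thus $g$ is positive, with support $\lambda^+$.\\

\textit{Step 3: the hyperbolic structure.} Let $\sigma$ be the ordered product of the elements $\exp(2t_R\,e_\epsilon\wedge\nu)$, and let $\Phi_Q$ be the frame of $Q$ at the end of the transport. The isometries
\[\Psi(P,Q)=\Phi_0\,\sigma\,\Phi_Q^{-1}:H_Q\longrightarrow H_P\]
form an equivariant cocycle. They place all the triangles in one hyperbolic plane, equivariantly for a representation $\rho_0$ of $\G$. Since $t_R>0$, each factor of $\sigma$ sends the half-plane $\{\ps{\cdot}{\nu}\geq0\}$ into itself. So $Q$ is placed beyond the side of $P$ which faces it. A vertex common to $P$ and $Q$ is fixed by all the factors.

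We obtain an equivariant, weakly monotone map from the set of vertices, which is dense in $\partial\G$, to $\partial\hy^2$. It is injective on the vertices of each triangle. Hence $\rho_0$ is semi-conjugate to a Fuchsian representation and has maximal Euler number \cite{Ghys}. It is Fuchsian by \cite{Goldman}, and our map is the restriction of its boundary homeomorphism. Let $X$ be the corresponding hyperbolic structure. The placed triangles are the plaques of $\lambda$ in $X$, and the partial products of $\sigma$ are the frames of its horocyclic paths.

By \eqref{factor}, $g$ is summable and $\Phi$ is the solution $U$ of Section \ref{s bending}, up to a constant element of $G$. By Step 2, $\vartheta$ sends the lines which straighten to a given leaf bijectively onto the jump interval of this leaf. This gives an equivariant bijection $Z(X,\lambda,g)\to Z$ which respects $(p,Y)$. It is continuous in the coordinates $(s,t,\vartheta)$, hence a homeomorphism.\\

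\textit{Step 4: uniqueness.} In $Z(X,\lambda,g)$, the lifts $\xi_\pm$ are the vectors $\Phi_P(y)e_\pm$, as we saw in Proposition \ref{domination}. So Steps 1 and 3 return the given $X$ and $g$, up to gauge. A change of gauge only rescales the vectors $p_R$.

Finally, view $\Psi(P,Q)$ as an isometry $W_{p_Q}\to W_{p_P}$. Inside a stratum, $g(P,R)\nu=\nu$ modulo $p_0$, so $\Psi$ is the identity. Between two strata, all but finitely many intermediate two-dimensional strata are crossed between two asymptotic boundary lines. For such a stratum, the product of the $u_R$ is the only element $\exp(\xi\wedge v)$, with $v\in\xi^\perp$, which takes one line to the other, and the sum of the $t_R$ is the length of a horocyclic arc between them. Neither depends on $\lambda$. Cutting at the remaining strata, we see that $\Psi$, and hence $X$, does not depend on $\lambda$.
\end{proof}

\section{Conformally flat spacetimes and bending}\label{s final}

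\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{determines}, \ref{noncritical} and \ref{realization}, the map $M\mapsto Z(M)$ is a bijection from non-critical spacetimes to dominated bent surfaces. If $g$ is positive and dominated, $Z(X,\lambda,g)$ is such a surface by Propositions \ref{cocycle to surface} and \ref{domination}. We define $M(X,\lambda,g)$ to be the corresponding spacetime, that is, the maximal extension of its collar. The boundary lines of $Z(X,\lambda,g)$ straighten to the support of $g$, so any presentation of a spacetime has $\lambda\supset\lambda^+$. The second assertion now follows from Propositions \ref{surface to cocycle} and \ref{domination}.
\end{proof}

\subsection{Critical spacetimes and Anosov representations}

\begin{proof}[Proof of Theorem \ref{general}]
The first assertion is Proposition \ref{determines}. Let $M$ be critical. By Propositions \ref{determines} and \ref{realization}, $Z(M)$ is not dominated. Let $\beta$ be the uniform exponential growth rate of $|p|_{\zeta(s)}$ on the compact flow space $\G\backslash\mathcal G$. Then $\beta\geq1$, and $\beta$ is the exponent of some ergodic invariant measure. Let $\zeta(s)$ be a typical line for this measure, contained in a stratum $F(\Pi)$.

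By Proposition \ref{cocompact}, there are points $x_n\in S_\Pi$ with $(x_n,\zeta(n))\in\K_0$, and they diverge in $\tS$. By compactness, the vector $x_{n+1}-x_n$ of $\Mink(p)$ has size $O(1/|p|_{\zeta(n)})$ in an orthonormal basis containing $Y(n)$. In a fixed basis, its size is $O(e^n/|p|_{\zeta(n)})$. If $\beta>1$, the sequence $x_n$ would converge in the entire graph $S_\Pi$. Hence $\beta=1$.

Along the line, consider the flag formed by $\R p$, the plane spanned by $p$ and $\eta_+$, and their orthogonals. The exponents on its graded pieces are $1,-1,0,1,-1$. Choose $\gamma_n\in\G$ such that $\gamma_n^{-1}\zeta(n)$ stays in a compact set. By Oseledets' theorem, $\mu_1(\rho(\gamma_n))/n$ and $\mu_2(\rho(\gamma_n))/n$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anosov}]
On a $P_1$-Anosov subgroup, $\mu_1-\mu_2$ grows linearly with the word length \cite{GGKW}, so $\mu_1-\mu_2\geq c\mu_1-C$ with $c>0$. By Theorem \ref{general}, a spacetime with such a holonomy group is not critical, and Theorem \ref{main} applies.

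Let $\rho:\G\to O_0(2,3)$ be $P_1$-Anosov with negative limit set. This set is an acausal graph over a Jordan curve of $\mathbb S^2$. Its invisible domain in $Ein$ has two contractible components, each of which is invariant because orientations are preserved. By \cite{Smai}, their quotients are CGHM. They have holonomy $\rho$, so the first part applies.
\end{proof}

\subsection{Examples}\label{s examples}

\paragraph{\textit{Constant curvature.}} Let $m$ be a transverse measure carried by $\lambda$, and let $m(P,Q)$ be the mass of the leaves separating $P$ from $Q$. For $\kappa\in\R$, set
\[g(P,Q)=\exp\big(m(P,Q)\ \nu\wedge(q_0+\kappa p_0)\big).\]
This cocycle is positive. It is dominated with $\theta=0$, since $m(P,Q)$ is bounded in the situation of (D1) and vanishes in that of (D2). The bent representation fixes the vector $q_0-\kappa p_0$, of square norm $-2\kappa$. It takes values in $O_0(1,3)$ for $\kappa>0$, in the Poincaré group for $\kappa=0$, and in $O_0(2,2)$ for $\kappa<0$. These are the de Sitter, flat and anti-de Sitter bendings of \cite{Mess,Scannell,BB}.\\

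\paragraph{\textit{Grafting.}} Let $M=M(X,\lambda,g)$. Since $\vartheta$ is monotone, a compact transversal meets only finitely many leaves at which it jumps by more than a full turn of the circle. These leaves are therefore closed, and finite in number. Along each of them, multiply $g$ by a central element of $\tilde L$, so that the jump stays positive but no longer exceeds a full turn. Positivity, the support, domination and the holonomy are unchanged. So every non-critical spacetime comes from one with the same holonomy and no jump larger than a full turn, by inserting full turns along a multicurve. This is a Lorentzian counterpart of $2\pi$-grafting. The idea of such an operation, by insertion of Misner domains, was put forward by Smaï in connection with her program on complete photons, which is outlined in \cite{SmaiCompletion}.

\end{document}
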